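# The Ageing Clock of a Periodic Long-Range Josephson Array and of the Spherical $p$-Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below its glass transition the periodic long-range Josephson array obeys the equations of the spherical $p$-spin model with $p=4$. Their asymptotic solution is known only up to a reparametrization of time. We derive the equation that selects this reparametrization, for all $p\ge3$ and for time-dependent temperatures in the glass phase. The clock is driven by a heat current through the plateau of the correlation function, and we show that this current is strictly positive.

A quench then gives simple ageing, $C=q(t'/t)^\gamma$, where $p\gamma$ is a universal function of the fluctuation-dissipation ratio that diverges at the transition. Cooling at a small rate $\Gamma$ gives a memory time proportional to $1/[\Gamma\ln(1/\Gamma)]$, with an explicit prefactor. There is neither an anomalous power of $\Gamma$ nor an adiabatic limit at any fixed positive temperature below the transition. Heating within the glass phase stops the clock. The derivation is a matched asymptotic expansion based on the standard scaling description of the plateau, and it assumes no form for the clock.

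## I. Introduction

In the simplest mean-field glasses, history enters the slow dynamics through a single increasing function $s(t)$. Cugliandolo and Kurchan [2] found that the slow part of the correlation function of the spherical $p$-spin model is $q\,e^{-[s(t)-s(t')]}$. Their asymptotic equations hold for every choice of $s$. They therefore do not give the relaxation time $t_*=1/\dot s$, or its dependence on age and cooling rate. Determining $s(t)$ is known as the matching problem.

Chandra, Feigelman, Ioffe and Kagan [1] showed that a periodic Josephson array with small flux per strip obeys the $p=4$ equations, and integrated these numerically. After a quench they observed power-law ageing, with an exponent $\gamma$ that falls quickly on cooling. For slow cooling at rate $\Gamma$ they fitted a memory time $\Gamma^{-(1-\eta)}$, with $\eta=0.19$, $0.12$ and $0$ at successively lower temperatures. They raised the possibility of a second transition at which an adiabatic limit returns, and asked for an analytic account of the new time scale.

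Later work on the clock has concentrated on quenches. An intermediate time scale, on which the correlation crosses its plateau, was studied by Horner in a related model [5] and found numerically by Kim and Latz [6], whose data favoured simple ageing, $t_*\propto t$. Andreanov and Lefèvre [7], whose work is closest to ours, derived scaling equations for this plateau sector and related its exponents to $t_*$. The growth exponent of $t_*$ remained undetermined, and they argued for sub-ageing, with $t_*$ growing as a power of $t$ below one. At zero temperature and $p=3$, series expansions give $\gamma\simeq0.375$ and an energy decaying as $t^{-2/3}$ [8]. Recent work has greatly extended the accessible times and the asymptotic theory of mixed models [9], but we know of no derivation of the clock for $p\geq 3$.

Our main result is the closed equation

$$
\frac{d}{dt}\Big[\Delta\,\ln\frac{t_*}{t_1}\Big]=\frac{\Delta}{\gamma\,t_*},\qquad
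\Delta=\frac{2a}{1+a},\qquad
p\gamma=\Delta\,\frac{2\mathcal A-\mathcal B}{\mathcal A-\mathcal B}. \tag{1}
$$

All coefficients are evaluated at the current temperature. Here $a$ is the known exponent of the decay towards the plateau, and $t_1$ is a microscopic time. The numbers $\mathcal A$ and $\mathcal B$ are moments of the plateau scaling functions. They depend on $p$ and $T$ only through the fluctuation-dissipation ratio $x$. We show that $0<\gamma<\infty$ below the glass temperature $T_G$. Table I lists the consequences in the three regimes distinguished in Ref. [1].

**Table I.** Asymptotic results for cooling that ends at time $t_c$, with measurement at time $t$. The exponent $\kappa>0$ is given in Eq. (28).

| | $t\gg t_c$ | $t\gtrsim t_c$ | $t=t_c$ |
|---|---|---|---|
| $t_*$ | $t/\gamma$ | $t_*(t_c)+(t-t_c)/\gamma$ | $\Delta/[\gamma\dot\Delta\ln(1/\Gamma)]$ |
| $C(t,t')$ | $q\,(t'/t)^\gamma$ | $q\,[t_*(t')/t_*(t)]^\gamma$ for $t'\ge t_c$ | $\Gamma^{\kappa+o(1)}$ |
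| $E-E_{\rm th}\propto$ | $t^{-\Delta}$ | $t_*^{-\Delta}$ | $[\Gamma\ln(1/\Gamma)]^{\Delta}$ |

Equation (1) is an asymptotic result under two scaling hypotheses, H1 and H2 below, which we do not prove. We do not obtain $\mathcal A$ and $\mathcal B$ in closed form, and we report no numerical work of our own.

We borrow several ideas. Reparametrizations have long been treated as soft modes of ageing [11], and lifting them by a short-time source is familiar from the SYK model [12]. Heat flow between time scales with different effective temperatures was discussed in Ref. [13]. Our treatment of the current follows that of three-wave kinetic equations [14].

Section II derives Eq. (1) and checks it against the exact energy balance at $T=0$. Section III solves it for the different cooling protocols, and Section IV gives the consequences for measurements on the array.

## II. The Dynamical Equations

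Put $n=p-2\ge1$ and $m=p-1$. In suitable units the correlation $C$ and response $R$ obey [2,3]

$$
R^{-1}=\partial_t+\mu_t-C^{n}\circ R,\qquad
C=R\,\Big(\frac{C^{m}}{m}+2T\Big)R^{\sf T},\qquad C(t,t)=1. \tag{2}
$$

Powers of $C$ and the product $\circ$ are pointwise; all other products are convolutions. The initial condition adds a term at $t=t'=0$ to the bracket. The energy per spin satisfies $\mu=T-pE$. For the array $p=4$ and $T=2/(9\theta^2)$, where $\theta$ is the reduced temperature of Ref. [1] in units of its critical value. Our unit of time differs from the one used there by a smooth function of $\theta$.

The plateau $q$, the ratio $x$ and the exponent $a$ are given by [2,4]

$$
q^{n/2}(1-q)=T,\qquad x=\frac{n(1-q)}{q},\qquad
\frac{\Gamma_E(1-a)^2}{\Gamma_E(1-2a)}=\frac x2 . \tag{3}
$$

Here $q$ is the larger root and $\Gamma_E$ is Euler's function. The transition is at $x=1$. The threshold values are $\mu_{\rm th}=T/(1-q)+(1-q^m)/(mT)$ and $E_{\rm th}=(T-\mu_{\rm th})/p$.

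The ratio of Euler functions decreases with $a$, and $x$ increases with $T$. Hence **$\Delta$ increases strictly on cooling**, from $0.567$ at $T_G$ to $2/3$ at $T=0$. Except where stated, we take $0<T<T_G$.

### A. The three time sectors

For any clock $s(t)$ and any amplitude $\lambda(t)>0$, define

$$
C(t,t')=\lambda(t)\lambda(t')\,c(s,s'),\qquad
R(t,t')\,dt'=\lambda(t)\,G(s,s')\,\lambda(t')^{-m}\,ds'. \tag{4}
$$

With $\partial=\partial_s$, $\sigma=c^n\circ G$ and $d=c^m/m$, Eqs. (2) become exactly

$$
G^{-1}=\lambda^{-n}\dot s\,\partial+\tilde\mu-\sigma,\qquad
c=G\,\big(d+2T\lambda^{-2m}\dot s\big)\,G^{\sf T}, \tag{5}
$$

where $\tilde\mu=\lambda^{-n}(\mu+\dot\lambda/\lambda)$. Without the two terms proportional to $\dot s$, these equations contain neither $T$ nor $\lambda$. Writing $u=s-s'$, they are then solved by

$$
c_0=e^{-|u|}=\frac{2}{1-\partial^2},\qquad
G_0=\delta(u)+n\,e^{-u}\vartheta(u)=\frac{m+\partial}{1+\partial}, \tag{6}
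$$

with $\vartheta$ the step function and $d_0=2/(m^2-\partial^2)$. For $\lambda^2=q$ this is the solution of Ref. [2]. The form (4) extends it to a varying temperature.

**H1.** For large $t_*$ the solution has three sectors, which can be matched order by order.

1. At microscopic time differences it obeys the fluctuation-dissipation theorem (FDT) at the current temperature, and decays towards $q(T)$ with exponent $a$.
2. At $u=O(1)$ it tends to (6), for some clock $s(t)$ and with $\lambda^2\to q$.
3. These are joined by one plateau sector of width $\zeta\ll1$, in which

$$
c\simeq1+\frac{\zeta}{n}\,g(\tau),\qquad G\simeq n\,\rho(\tau),\qquad \tau=\frac{nu}{\zeta}. \tag{7}
$$

For quenches this structure is supported by Refs. [6,7]. We assume it whenever $T$ and $\zeta$ change little during the plateau time $t_{\rm pl}=\zeta t_*/n$.

In the plateau sector write the Laplace transform of $G$ as $1+\zeta r(z)$. Thus $r=\mathcal L[\rho]$, up to a constant that accounts for the fast sector. Expand (5) using $\sigma\simeq G+\zeta g\circ G$ and $d\simeq 1/m+(\zeta/n)(g+\zeta g^2/2)$. The leading terms cancel, and the next order gives

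$$
r(z)^2+\mathcal L[g\rho](z)=Z, \tag{8}
$$

$$
2\,{\rm Re}\,r(-i\omega)\;\widehat g(\omega)+\tfrac12\,\widehat{g^2}(\omega)=0\qquad(\omega\ne0). \tag{9}
$$

Here $Z$ is a constant, $g$ is even, and hats denote Fourier transforms. Singular integrals are taken as finite parts. These are frequency-space versions of the plateau equations considered in Ref. [7]. Matching to the other two sectors requires

$$
g\simeq\tau^{-a},\quad \rho\simeq-g'/x\quad(\tau\to0);\qquad
g+\tau\to0,\quad\rho\to1\quad(\tau\to\infty). \tag{10}
$$

We have removed a constant in $g$ at large $\tau$ by an $O(\zeta)$ change of $\lambda$. Inserting the small-$\tau$ forms into (8) reproduces the last equation of (3). **The problem (8)–(10) contains no parameter other than $x$.**

Define the microscopic time $t_0(T)$ by the tail of the fast sector, $C-q\simeq(q/n)\,[t_0/n(t-t')]^a$. Matching this to (7) gives

$$
\zeta^2=(t_0/t_*)^{\Delta}. \tag{11}
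$$

The terms proportional to $\dot s$ in (5) contribute to (8) and (9) at relative order $1/(\zeta^3t_*)$. This vanishes because $a<1/2$.

**H2.** The problem (8)–(10) has a unique solution, which is smooth in $x$ up to $x=1$. It approaches its large-$\tau$ limit faster than any power. Its violation of FDT at high frequency has the decay specified in Section II B.

The rapid approach is what the equations suggest. A tail $\delta g=\tau^e$, $\delta\rho=b\,\tau^{e-1}$ would require $(2-e)b+e=0$ and $2b+e(e+1)=0$. These give $e^2(e-1)=0$, which has no negative root.

We can now define

$$
\mathcal A=\int_0^\infty\tau\,[\rho(\tau)-1]\,d\tau,\qquad
\mathcal B=\int_0^\infty[g(\tau)+\tau]\,d\tau,\qquad J=\mathcal A-\mathcal B. \tag{12}
$$

The $1/z$ term of (8) shows that $r$ has no constant term at small $z$. Hence $r=1/z-\mathcal Az+O(z^2)$.

### B. The heat current through the plateau

We show that $J>0$. Put $S=\widehat g$ and $P={\rm Im}\,r(-i\omega)$. The imaginary part of (8), and Eq. (9), read

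$$
2\,{\rm Re}\,r\;P+\int\frac{d\omega'}{2\pi}S(\omega-\omega')P(\omega')=0,\qquad
2\,{\rm Re}\,r\;S+\frac12\int\frac{d\omega'}{2\pi}S(\omega-\omega')S(\omega')=0 .
$$

Since $S$ is a limit of power spectra, $S\ge0$. It cannot vanish at any $\omega\neq0$. If it did, the second integral would vanish, although its integrand is nonnegative and is positive at large $\omega'$.

Define the inverse temperature at frequency $\omega$ by $\beta(\omega)=2P/(\omega S)$. At small frequency $P\simeq1/\omega+\mathcal A\omega$ and $S\simeq2/\omega^2+2\mathcal B$. Therefore

$$
\beta=1+J\omega^2+O(\omega^4),\qquad \beta(\infty)=1/x .
$$

Eliminating ${\rm Re}\,r$ and symmetrizing gives, for every $\omega_1\ne0$,

$$
{\rm P}\!\!\int d\omega_2\;WQ=0,\qquad W=\prod_{i=1}^3S(\omega_i),\qquad Q=\sum_{i=1}^3\omega_i\beta(\omega_i), \tag{13}
$$

where $\omega_1+\omega_2+\omega_3=0$. Let $\xi$ be smooth, odd and supported away from $0$ and $\infty$. Multiplying (13) by $\xi(\omega_1)$ and integrating, we get

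$$
\iint d\omega_1d\omega_2\;WQ\,\sum_i\xi(\omega_i)=0. \tag{14}
$$

No principal value is needed here, since $Q$ and $\sum_i\xi(\omega_i)$ both vanish on the lines $\omega_i=0$.

Take an even cutoff $\Theta$ of compact support, equal to one near zero. With $\xi=\omega[\Theta(\omega/\Lambda)-\Theta(\omega/\Lambda')]$, Eq. (14) says that the current

$$
F=-\iint WQ\sum_i\omega_i\,\Theta(\omega_i/\Lambda)
$$

is independent of $\Lambda$. We evaluate it as $\Lambda\to0$, where $WQ\simeq24J/(\omega_1\omega_2\omega_3)$. The plane consists of six equivalent sectors. In one of them put $\omega_1=y\omega$ and $\omega_2=(1-y)\omega$, with $0<y<1$ and $\omega>0$. The integral over $\omega$ is of Frullani type, and

$$
F=144\,J\int_0^1\frac{-y\ln y-(1-y)\ln(1-y)}{y(1-y)}\,dy=48\pi^2J. \tag{15}
$$

At high frequency $S\propto|\omega|^{a-1}$. Put $f=\omega(\beta-1/x)$. Power counting gives $F\sim\Lambda^{3a}f(\Lambda)$, so a constant current corresponds to $f=O(\omega^{-3a})$. This bound, with its derivative, is the decay assumed in H2.

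Now use $\xi=\omega(\beta-1)[\Theta(\omega/\Lambda)-\Theta(\omega/\Lambda')]$ in (14). The term containing $\Lambda'$ vanishes as $\Lambda'\to0$, because $\omega(\beta-1)=O(\omega^3)$. Since $\omega(\beta-1)=f+(1/x-1)\omega$, what remains is

$$
\iint WQ\sum_i f(\omega_i)\,\Theta(\omega_i/\Lambda)=(1/x-1)F .
$$

Let $\Lambda\to\infty$ and use $\sum_if(\omega_i)=Q$. The region $\omega_i\sim\Lambda$ contributes $O(\Lambda^{3a-1}f(\Lambda)^2)\to0$. The strips with one frequency fixed converge because $a<1/2$. We obtain

$$
48\pi^2\Big(\frac1x-1\Big)J=\iint WQ^2 . \tag{16}
$$

If $Q$ vanished identically, $\omega\beta(\omega)$ would be additive and $\beta$ would be constant. This contradicts $\beta(0)\ne\beta(\infty)$. Hence **$J>0$ for all $0<x<1$.** Equation (16) equates the entropy production to the current times the difference of inverse temperatures.

Near $x=1$, write $Q=(1/x-1)Q_1$. The function $Q_1$ is built from a profile running from $0$ to $1$, so it stays nonzero in the limit. Thus $J$ vanishes linearly in $1-x$.

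### C. The equation for the clock

Seen from $u=O(1)$, the plateau sector is a set of contact terms. The parts of $G-G_0$ and $c-c_0$ concentrated at $u\sim\zeta$ are $n(\rho-1)$ and $\zeta(g+|\tau|)/n$. Their multipole expansions give, at order $\zeta^2$,

$$
\delta G\supset\partial A+A_0,\qquad \delta c\supset B,\qquad
A=-\frac{\zeta^2\mathcal A}{n},\qquad B=\frac{2\zeta^2\mathcal B}{n^2}. \tag{17}
$$

Here functions of $s$ act as multiplication operators, and $A_0$ will not be needed.

The same $A$ appears in $\delta\sigma$, and the same $B$ in $\delta d$. This is because $\sigma-G$ and $d-c-{\rm const}$ are smaller by a factor $\zeta$ in the plateau sector. The microscopic terms change $A$ and $B$ by $O(1/t_*)=O(\zeta^3)$. We include the variation of $\tilde\mu$ in the local part of $\delta\sigma$.

Linearize (5) about (6), so that $\delta G=G_0\,\delta\sigma\,G_0$. Introduce the causal operator $K=(m+\partial)\,\delta\sigma\,(1+\partial)^{-1}$. The linearized equations are

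$$
(1+\partial)\,\delta G=K(m+\partial),\qquad (m+\partial)\,\delta\sigma=K(1+\partial), \tag{18}
$$

$$
(1+\partial)\,\delta c\,(1-\partial)=(m+\partial)\,\delta d\,(m-\partial)+2(K+K^{\sf T}). \tag{19}
$$

We solve them first for $u>0$, and then impose the conditions at $u=0$.

*Away from the diagonal.* Put $\delta c=e^{-u}\varphi$, $\delta G=e^{-u}\psi$ and $K=e^{-u}k$. The pointwise relations give $\delta d=e^{-mu}\varphi$ and $\delta\sigma=e^{-mu}(\psi+n^2\varphi)$. Let $\Phi=\partial_s\varphi$, taken at fixed $s'$, and let $w=e^{-nu}$. A subscript $u$ denotes a derivative at fixed $s$.

Equations (18) become $\partial_s\psi=nk+k_u$ and $w(\partial_s\psi+n^2\Phi)=k_u$. Therefore

$$
(1-w)\,k_u=nw\,(k+n\Phi). \tag{20}
$$

Multiply (19) on the right by $(1-\partial)^{-1}$, which restores its original integral form. The term containing $K^{\sf T}$ is anticausal and drops out, leaving

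$$
(1-w)\,\Phi(u)=\int_u^\infty e^{-2(v-u)}\big[n\,e^{-nv}\Phi(v)+2k(v)\big]dv . \tag{21}
$$

We have sent the initial time to the remote past, which is exponentially suppressed in this integral.

Set $Y=k-(1-mw)\Phi$. Differentiating (21) gives $(1-w)\Phi_u=-2Y$. Combining this with (20) gives $(1-w)Y_u=(2-pw)Y$, so

$$
Y=Y_0(s)\,\frac{e^{2u}}{1-w}.
$$

If $Y_0\ne0$, then $\Phi\simeq-Y_0e^{2u}$ at large $u$, while $k=o(e^{2u})$. The right side of (21) is then $o(e^{2u})$ and the left side is not. Hence $Y_0=0$, so that $\Phi=\Phi(s)$ and $k=(1-mw)\Phi(s)$.

This solution is precisely a small reparametrization of $s$, and we absorb it into the definition of the clock. Then $k=0$, and $\varphi$ and $\psi$ depend only on $s'$. The same argument, with $A=B=0$, shows that any correction of order $\zeta$ is merely a change of $s$ and $\lambda$.

*On the diagonal.* Now $K=\partial A+K_0$ is local, and

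$$
\delta G=(1+\partial)^{-1}\psi+\partial A+A_0,\qquad
\delta\sigma=(m+\partial)^{-1}(\psi+n^2\varphi)+\partial A+\text{(a function)}.
$$

In (18) move every $\partial$ to the left, using $A\partial=\partial A-A'$, where the prime is $d/ds$. Setting this $\partial$ equal to $-1$ in the first equation and to $-m$ in the second removes the undetermined local terms:

$$
\psi=-nA+A'+nK_0-K_0',\qquad
\psi+n^2\varphi=mnA+mA'-nK_0-K_0' .
$$

Subtracting, we find

$$
2K_0=pA+A'-n\varphi. \tag{22}
$$

Similarly $\delta c=(1+\partial)^{-1}\varphi+\varphi(1-\partial)^{-1}+B$, and $\delta d$ has the same form with $1$ replaced by $m$. Thus

$$
(1+\partial)\delta c(1-\partial)=2\varphi+\varphi'+B+B'-\partial B\partial,
$$

$$
(m+\partial)\delta d(m-\partial)=2m\varphi+\varphi'+m^2B+mB'-\partial B\partial .
$$

Since $m^2-1=np$ and $K+K^{\sf T}=A'+2K_0$, Eq. (19) reduces to

$$
-2n\varphi-npB-nB'=2A'+4K_0 .
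$$

On inserting (22), $\varphi$ cancels. It must, since it represents a change of $\lambda$. What remains is the solvability condition

$$
(4A+nB)'=-p\,(2A+nB).
$$

By (17) this is

$$
\boxed{\ \frac{d\varepsilon}{ds}=-p\,\zeta^2J,\qquad \varepsilon\equiv\zeta^2(2\mathcal A-\mathcal B).\ } \tag{23}
$$

The right side is strictly negative. If $2\mathcal A-\mathcal B$ were zero, (23) could not hold. If it were negative, $\zeta$ would grow at constant temperature, and the system would not age as H1 requires. Hence $2\mathcal A-\mathcal B>0$.

We may therefore use (11) to write $\varepsilon=(t_1/t_*)^\Delta$, with $t_1=t_0(2\mathcal A-\mathcal B)^{1/\Delta}$. Equation (23) becomes $d\ln\varepsilon/ds=-\Delta/\gamma$, which is Eq. (1), with $0<\gamma<\infty$.

### D. The energy, and an independent check

We next show that $\varepsilon$ measures the energy above threshold. Let $g_c$ be the constant term of $g$ at small $\tau$. Choosing $\lambda^2=q$ exactly replaces $g$ by $\tilde g=g-g_c$ and $r$ by $r+g_c/2$, which preserves the form of (8) and (9).

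With this choice, FDT in the fast sector fixes the finite parts. One cuts $\int\rho$ and $\int\tilde g\rho$ off at $\tau=\delta\to0$, and subtracts $\tilde g(\delta)/x$ and $\tilde g(\delta)^2/2x$ respectively. The constant in (8) is then $Z=(\mu-\mu_{\rm th})/(q^{n/2}\zeta^2)$.

Let $I=\int_0^\infty(\rho-1)\tilde g\,d\tau$, with the same subtraction. The $z^0$ term of (8) at small $z$ gives

$$
Z=g_c^2/4+I-(2\mathcal A-\mathcal B).
$$

In the time domain, (9) reads

$$
\int_0^\infty[\rho(y)-1][\tilde g(\tau-y)+\tilde g(\tau+y)]\,dy+\tfrac12(\tilde g^2+g_c^2-\tau^2)=0 .
$$

A polynomial on the right is excluded by the limit $\tau\to\infty$.

As $\tau\to0$ we use $\rho\simeq-\tilde g'/x$ and integrate by parts. The integral becomes $2I-(\tilde g*\tilde g)'/x+o(1)$, where $*$ is convolution on $[0,\tau]$. In the same limit (8) is Götze's equation [10], $(\tilde g*\tilde g)'/x-\tilde g^2/2=xZ$. It follows that $2I+g_c^2/2=xZ$. Eliminating $I$ gives

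$$
E-E_{\rm th}=\frac{q^{n/2}}{p\,(1-x/2)}\;\varepsilon . \tag{24}
$$

At $T=0$ we can test (23) without using Section II C. There $\zeta^3t_*$ is of order one, so the time derivative in (5) survives. We fix $\zeta^3t_*=n$, which adds $z$ to the right side of (8). The function $g$ is now smooth at the origin, and the plateau problem is again independent of $p$. The derivations of (23) and (24) go through with $x=0$ and $\Delta=2/3$.

The right side of (13) becomes $8\pi\omega_1S(\omega_1)$. Testing with $\xi=\omega[1-\Theta(\omega/\Lambda)]$ and letting $\Lambda\to0$, Eq. (15) gives

$$
48\pi^2J=24\pi\int\omega^2S\,d\omega,\qquad\text{that is,}\qquad J=-g''(0).
$$

For gradient flow the exact energy balance is $\dot E=-\partial_t\partial_{t'}C|_{t'=t}$. Hence

$$
\dot E=\frac{\zeta\,g''(0)}{n\,t_{\rm pl}^2}=-\frac{\zeta^2J}{t_*}.
$$

Since $E-E_{\rm th}=\varepsilon/p$, this is (23), including its coefficient.

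## III. The Cooling Regimes

For every protocol covered by H1, the ageing parts of the two functions are

$$
C(t,t')=\sqrt{q(t)q(t')}\;e^{-\int_{t'}^t dt''/t_*},\qquad
R(t,t')=\frac{x(t')}{T(t')}\,\frac{C(t,t')}{t_*(t')}. \tag{25}
$$

It remains to solve (1).

### A. The Fast Cooling Regime ($t\gg t_c$)

At constant temperature, (1) is $\dot t_*=1/\gamma$. The neglected terms vanish as a power of $t$, so $s=\gamma\ln t+{\rm const}+o(1)$. Therefore

$$
C=q\Big(\frac{t'}{t}\Big)^{\gamma},\qquad E-E_{\rm th}\propto t^{-2a/(1+a)},\qquad t_{\rm pl}\propto t^{1/(1+a)}. \tag{26}
$$

Ageing is simple at every $T<T_G$. Asymptotic sub-ageing would require $J=0$, which (16) excludes.

Andreanov and Lefèvre [7] noted that imposing simple ageing would give the last exponent in (26). For $p=3$ and $x=0.565$, where $a=0.448$, it equals $0.69$. The published values are $0.68$ [6] and $0.66$ [7].

Equation (1) has two further consequences for $\gamma$.

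First, as $x\to1$ we have $J\propto1-x$, so

$$
\gamma\propto(T_G-T)^{-1}.
$$

This accounts for the steep fall of $\gamma$ on cooling reported in Ref. [1].

Second, $p\gamma$ is the same for all $p$ at equal $x$. In particular, $\gamma\propto1/p$ exactly at $T=0$. Suppose in addition that $\rho$ decreases and that $g$ is concave at $T=0$. Then $\mathcal A>0>\mathcal B$, and

$$
2/3<p\gamma<4/3 .
$$

The $p=3$ value $\gamma\simeq0.375$ of Ref. [8] lies in this window. Taking that value as input, we predict $\gamma\simeq1.125/p$ for all $p\ge3$ at $T=0$, or $0.28$ for $p=4$.

### B. The Slow Cooling Regime ($t=t_c$)

Let $T$ be a smooth function of $y=\Gamma t$, with $dT/dy<0$, on a compact interval inside the glass phase. Then $\Delta_y>0$. We assume that $t_*$ is at most of order $1/\Gamma$ at the start of the interval, so that the sample has not been aged beforehand for much longer than the cooling time.

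Put $L=\ln(1/\Gamma)$ and $v=\Gamma L\,t_*$. Equation (1) becomes

$$
\frac{dv}{dy}=L\Big[\frac1\gamma-\frac{\Delta_y}{\Delta}(1+\varrho)\,v\Big],\qquad
\varrho=\frac1L\Big[\ln\frac{v}{Lt_1}-\frac{\Delta}{\Delta_y}\frac{d\ln t_1}{dy}\Big].
$$

Initially $v=O(L)$. If $v$ is very small it grows at the rate $L/\gamma$, and soon exceeds $1/L$. For $1/L\lesssim v\lesssim L$ we have $\varrho=O(\ln L/L)$. In this range $v$ relaxes to $\Delta/(\gamma\Delta_y)$ at a rate of order $L$.

After a transient of length $O(\ln L/L)$ in $y$, we therefore have

$$
t_*=\frac{\Delta}{\gamma\,\dot\Delta\,\ln(1/\Gamma)}\Big[1+O\Big(\frac{\ln L}{L}\Big)\Big]. \tag{27}
$$

Integrating $1/t_*$ between two fixed temperatures $T<T'$ gives

$$
C(t,t')=\Gamma^{\kappa+o(1)},\qquad
\kappa=\int_{T}^{T'}\gamma\,\Big|\frac{d\ln\Delta}{dT''}\Big|\,dT''>0 . \tag{28}
$$

The exponent $\kappa$ does not depend on the shape of the cooling schedule. By (24), the residual energy is proportional to $[\Gamma\ln(1/\Gamma)]^{\Delta}$. It exceeds that of a quench of equal duration by a factor of order $L^\Delta$.

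The origin of the logarithm is simple. Cooling increases $\Delta$, and at fixed $\varepsilon\ll1$ this shortens $t_*=t_1\varepsilon^{-1/\Delta}$. To keep $t_*$ near the experimental time scale, $\ln(1/\varepsilon)$ must increase by about $L\,\delta\Delta$. By (23), this takes a number of relaxation times proportional to $L$.

Thus the power $\eta$ of Ref. [1] is asymptotically zero at every $T<T_G$. Nevertheless $\Gamma t_*\to0$, so there is no adiabatic limit with finite memory, and no second transition that restores one.

The logarithm is hard to see in practice. The total variation of $\ln\Delta$ across the glass phase is only $0.16$, and (27) requires $L\,\delta\ln\Delta\gg1$. At the rates used in Ref. [1] this condition is not met. Equation (1) then gives approximately adiabatic scaling well below $T_G$, consistent with what was seen there.

### C. The Crossover Cooling Regime ($t>t_c$)

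When cooling stops, $t_*=t_*(t_c)+(t-t_c)/\gamma$. Hence

$$
C(t,t')=q\Big(\frac{t'-t_c+\delta t}{t-t_c+\delta t}\Big)^{\gamma},\qquad \delta t=\gamma\,t_*(t_c),\qquad t'\ge t_c. \tag{29}
$$

For $t'<t_c$, Eq. (25) gives $C(t,t')=C(t,t_c)\,C(t_c,t')/q$. The shifted time origin fitted in Ref. [1] is therefore the asymptotic form, and for slow cooling $\delta t\simeq\Delta/(\dot\Delta L)$.

Equation (25) also gives

$$
\frac{T(t')\,R(t,t')}{\partial_{t'}C(t,t')}=\frac{x}{1+t_*\dot q/2q}\bigg|_{t'} .
$$

This ratio is constant for $t'>t_c$ and varies for $t'<t_c$, as found in Ref. [1].

### D. Non-Monotonic Cooling

Age the system at $T_0$ for a long time $t_w$. Then apply a heat pulse of duration of order $t_w$, with linear ramps, staying below $T_G$. Since $\varepsilon$ never increases,

$$
t_*(t)\ \ge\ t_1(T)\Big[\frac{t_*(t_w)}{t_1(T_0)}\Big]^{\Delta(T_0)/\Delta(T)} .
$$

The exponent exceeds one for $T>T_0$, and grows linearly along the ramps. The clock therefore advances by only $O(1/\ln t_w)$ during the whole pulse. Asymptotically **heating stops the clock**, and on return to $T_0$ the system resumes with age $t_w$. This is consistent with the absence of an after-effect for small pulses in Ref. [1].

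The condition in H1 holds throughout. The plateau time is at most of order $t_w^{\Delta(T_0)/2a(T)}\ll t_w$, because $\Delta\le2/3<0.79\le2a$.

A cold pulse has the opposite effect. Holding the system at $T_1<T_0$ for a time of order $t_w$ reduces $\varepsilon$ to order $t_w^{-\Delta(T_1)}$. The clock advances by an amount proportional to $\ln t_w$, which erases the earlier correlations. Back at $T_0$, the effective age is of order $t_w^{\Delta(T_1)/\Delta(T_0)}\gg t_w$.

### E. The vicinity of the transition

This subsection is a heuristic extension, and nothing above depends on it. At $T_G$ the leading current vanishes, so the next order matters.

Just above $T_G$ the equilibrium state has $\mu=T+1/(mT)$. By (24) it corresponds to $\varepsilon\simeq q^2(x-1)/2$, and it carries no current. If the current is linear in the distance from this line, (23) becomes

$$
\dot\varepsilon\propto-\,\varepsilon^{1+\nu}\big(1-x+2\varepsilon/q^2\big),\qquad \nu=1/\Delta(T_G)=1.765 .
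$$

This has the form of Tool's equation for a fictive temperature [15].

A quench exactly to $T_G$ then gives sub-ageing, $t_*\propto t^{\nu/(1+\nu)}=t^{0.64}$. Cooling through $T_G$ gives $\eta=2/(2+\nu)=0.53$ at the transition. The exponent $0.81$ found just below $T_G$ in Ref. [6] lies between $0.64$ and $1$. The values of $\eta$ in Ref. [1] lie between $0.53$ and $0$. We interpret both as crossover exponents.

## IV. The Physical Consequences

The magnetic moment of the array is proportional to $\int dt'\,R(t,t')C(t,t')[H(t)-H(t')]$ [1]. For a small step of field at time $t_H$, and $t-t_H\gg t_{\rm pl}$, Eq. (25) gives

$$
M(t)\propto e^{-2[s(t)-s(t_H)]},
$$

up to factors of order one that depend on the temperatures. The moment therefore reads the clock directly.

### A. $t,t_H\gg t_c$

Here $M\propto(t_H/t)^{2\gamma}$, the form anticipated in Ref. [1]. We predict that the exponent diverges as $(T_G-T)^{-1}$.

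### B. $t_H<t_c=t$

A step applied at $T'$ and measured at $T$ leaves a moment $M=\Gamma^{2\kappa+o(1)}$. By (27), $t_*$ changes little over one relaxation time. The low-frequency loss therefore has the Debye form

$$
\chi''(\omega)\propto\frac{\omega t_*}{4+\omega^2t_*^2}.
$$

Since $\Delta(T)$ is known from (3), measuring $\gamma(T)$ in quenches fixes both $\kappa$ and the position of this peak, with no adjustable parameter.

### C. $t>t_c>t_H$

By (29), the moment left at the end of cooling decays as

$$
M(t)=M(t_c)\,\big[1+(t-t_c)/\delta t\big]^{-2\gamma}.
$$

## V. Concluding Discussion

Within the three-sector description of ageing, the clock is fixed by a solvability condition. Each relaxation time removes a fixed fraction of the energy above threshold, and this energy leaves as a heat current through the plateau. The current is positive because the slow modes are hotter than the bath. Simple ageing after a quench, the logarithm in slow cooling and the asymmetry between hot and cold pulses all follow from the single equation (1).

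Three problems remain. The first is to prove H1 and H2. The second is to solve the one-parameter problem (8)–(10), which would give $\gamma$ for all $p$ and $T$ and would test the value $p\gamma\simeq1.125$ at $T=0$. The third is to treat mixed models, for which the change of amplitude (4) is no longer a symmetry. Corrections of higher order in the flux per strip make the array a mixed model [1], so our predictions apply to it only over times for which those corrections are negligible.
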